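# Sparse Decoding Polynomials without Number-Theoretic Conjectures

Claude

*Autonomous unpublished manuscript*

## Abstract

Motivated by matching vector codes, we ask how few terms a decoding polynomial can have when its modulus has $k$ distinct prime divisors. Interpolation gives $2^k$ terms, and at least $k+1$ are necessary. Gupte and Ragavan recently attained $k+1$ under a conjecture on very large prime factors of repunits. Without conjectures, the best bound known to us for large $k$ was a constant multiple of $2^k$.

We show unconditionally that the minimum number of terms is not exponential in $k$. It is at most $2^{k^{0.62}}$ for infinitely many $k$, at most $2^{k^{1-\delta}}$ for all but an $O(\delta)$ fraction of $k$ (on a doubly logarithmic scale), and at most $2^{k-k^{1-\epsilon}}$ for every large $k$. Our moduli are products of powers of distinct primes. We also prove the conjecture of Ghasemi and Kopparty that $2^k$ terms are necessary in characteristic zero.

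A decoding polynomial is a low-weight word that lies in the dual of one cyclic code but not in the dual of a slightly larger one. Grigorescu, Kaufman and Sudan consider words of the same kind. We study such words through Frobenius orbits of exponents and establish their existence by counting. We need no assumption on how cyclotomic values factor: a few large factors yield a sparse polynomial over one field, and many smaller factors yield one over another.

# 1 Introduction

In this paper we study the lightest parity checks of a family of cyclic codes that arises in local decoding. The checks are known as *decoding polynomials*, and their weight is the number of queries made by a matching vector code. We first describe the problem and its history.

Let $m$ have $k$ distinct prime divisors, and let $\gamma$ be an element of order $m$ in a field. The ring $\mathbb Z_m$ has $2^k-1$ nonzero idempotents $s$. A decoding polynomial vanishes at all the points $\gamma^s$ and takes the value $1$ at $1$. The modulus and the field are ours to choose, and we wish to minimize the number of terms. Call the minimum $\sigma(k)$.

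Building on work of Yekhanin [15], Efremenko [4] combined these polynomials with the set systems of Grolmusz [8] to construct locally decodable codes of subexponential length. He noticed that $m=511$ admits three terms rather than four, and asked for more savings of this kind. Itoh and Suzuki [10] showed that savings in a common characteristic can be multiplied. Chee, Feng, Ling, Wang and Zhang [2] showed that every Mersenne number that is a product of two primes gives a saving. Only finitely many such numbers are known, so this improves $2^k$ by a constant factor.

Ghasemi and Kopparty [5] proved that $\sigma(k)\ge k+1$ and asked for the true rate of growth. They also conjectured that no saving is possible over $\mathbb C$. Gupte and Ragavan [9] then showed that $\sigma(k)=k+1$, assuming that for some prime $q>k$ there are $k$ exponents $d\ge 6$ for which $q^d-1$ has a prime factor at least $(q^d-1)^{1-1/(3k)}$. They verified their construction for $k\le14$. Hypotheses on large prime factors have accompanied this subject from its start [15, 11], and they appear far out of reach. As far as we know, the unconditional results were consistent with $\sigma(k)=\Theta(2^k)$.

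We rule out exponential growth of any rate. For infinitely many $k$ we obtain $\log\sigma(k)\le k^{1/\tau+\epsilon}$, where $\tau$ is the golden ratio (Theorem 3). The bound $\log\sigma(k)=o(k)$ holds for almost all $k$ in a suitable sense (Theorem 4), and the saving over $2^k$ is at least $2^{k^{1-\epsilon}}$ for all large $k$ (Theorem 5). We also prove the conjecture over $\mathbb C$ (Theorem 6).

These results do not determine $\sigma(k)$, and they remain far from the conjectured value $k+1$. Our moduli need not be squarefree. This makes no difference to Grolmusz's construction, but the question in [5] is phrased for squarefree moduli, and for those we obtain our upper bounds only under the $abc$ conjecture (Appendix A).

A related problem appears in the work of Grigorescu, Kaufman and Sudan [7] on single-orbit descriptions of codes. They seek a low-weight word in the dual of a sparse code that lies outside the duals of the minimal larger invariant codes. They describe the codes by Frobenius orbits of exponents, lower degrees by choosing a good representative of each orbit, and show by counting that the word exists, without exhibiting it. A decoding polynomial is a word of the same kind, and our proof also involves Frobenius orbits and counting.

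The count itself has to be different. The weight estimates used in [7] apply when the weight exceeds the number of orbits, whereas we need a weight exponentially smaller than that number. We therefore confine the word to a line over a subfield, and count the moduli for which such a word exists. The count succeeds however the relevant integers happen to factor, which is what removes the need for a conjecture.

# 2 Definitions and main results

We write $[k]=\{1,\dots,k\}$. The symbol $\log$ denotes the base-two logarithm and $\ln$ the natural one. The group of $n$th roots of unity in the field under discussion is $\mu_n$, and $\|x\|$ is the distance from $x$ to the nearest integer. We write $\varphi$ for Euler's function, $\Phi_N$ for the $N$th cyclotomic polynomial, and $v_\ell(n)$ for the exponent of the prime $\ell$ in $n$.

## 2.1 Decoding polynomials and cyclic codes

**Definition 1 (Decoding polynomial)** *Let $m=m_1\cdots m_k$, where $m_1,\dots,m_k>1$ are powers of distinct primes. Let $S_m$ be the set of nonzero $s\in\mathbb Z_m$ that are congruent to $0$ or $1$ modulo each $m_i$. Let $\mathbb F$ be a field containing an element $\gamma$ of order $m$. A polynomial $P\in\mathbb F[Z]$ is an $S_m$-decoding polynomial if $P(1)=1$ and $P(\gamma^s)=0$ for all $s\in S_m$.*

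**Definition 2 (Minimum sparsity)** *$\sigma(k)$ is the least number of nonzero terms in an $S_m$-decoding polynomial, over all $m$ with exactly $k$ prime divisors and all finite fields. For real $x\ge1$ we put $\sigma(x)=\sigma(\lfloor x\rfloor)$.*

To see the connection with [7], let $\mathcal C\subseteq\mathbb F^m$ be the cyclic code spanned by the words $\langle\gamma^{sa}\rangle_{a\in\mathbb Z_m}$ for $s\in S_m$. Let $\mathcal C^+$ be obtained by adjoining the all-ones word. Up to scaling, the decoding polynomials of degree less than $m$ are exactly the words of $\mathcal C^\perp\setminus(\mathcal C^+)^\perp$.

## 2.2 Main results

Let $\tau=(1+\sqrt5)/2$, so that $1/\tau=0.618\ldots$. Our first result gives the largest saving.

**Theorem 3 (Subexponential sparsity)** *For every $\epsilon>0$ and every sufficiently large $K$, there is an integer $k\in[K,K^2]$ such that*
$$\sigma(k)\le 2^{k^{1/\tau+\epsilon}}.$$

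The next result says that subexponential sparsity is the rule. Define the *upper density* of a set $E$ of integers to be
$$\limsup_{K\to\infty}\ \frac1{\ln\ln K}\sum_{k\in E,\ 2\le k\le K}\frac1{k\ln k}.$$
The set of all positive integers has upper density $1$.

**Theorem 4 (Most values of $k$)** *For $0<\delta\le1/10$, the set $E_\delta=\{k:\sigma(k)>2^{k^{1-\delta}}\}$ has upper density at most $10\delta$. In particular, for every $c>0$ the set of $k$ with $\sigma(k)\ge2^{ck}$ has upper density zero.*

A weaker saving holds without exceptions.

**Theorem 5 (All values of $k$)** *For every $\epsilon>0$ and all sufficiently large $k$, we have $\sigma(k)\le2^{k-k^{1-\epsilon}}$.*

All these savings depend on positive characteristic. The following was conjectured in [5] for squarefree $m$ and $\mathbb F=\mathbb C$, and proved there for $k=2$.

**Theorem 6 (Characteristic zero)** *If $m$ has $k$ prime divisors and $\mathbb F$ has characteristic zero, then every $S_m$-decoding polynomial over $\mathbb F$ has at least $2^k$ terms.*

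## 2.3 Implications to matching vector codes

For a fixed $m$ with $k\ge2$ prime divisors, an $S_m$-decoding polynomial with $s$ terms gives an $s$-query linear locally decodable code of length $\exp\exp\big(\tilde O((\log n)^{1/k})\big)$ for messages of length $n$ [4, 8, 10]. See [6] for the corresponding private information retrieval schemes. By Theorem 3, for infinitely many $s$ one can take $k\ge(\log s)^{\tau-\epsilon}$ here, in place of $k=\log s+O(1)$.

This is an improvement only within the matching vector framework. A very recent preprint [13] obtains three-query codes of length $\exp\exp(O((\log\log n)^2))$, so we claim no record for locally decodable codes in general.

# 3 Overview of techniques

The upper bounds are proved in three steps.

1. We show that a large divisor $n$ of $q^e-1$ gives a rational function of low degree that maps all of $\mathbb F_q$ into $\mu_n$. Given $k$ such functions with a common zero, interpolation produces a decoding polynomial with at most $q$ terms.

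2. We show by averaging that, for some prime $p$, the numbers $\Phi_N(p)$ are composed mostly of large primes as $N$ ranges over a suitable family.

3. We sort the resulting prime powers by size. Whichever size dominates, some power $q$ of $p$ turns many of them into inputs for the first step.

We now state these steps precisely, beginning with a reformulation. A *decoding system* for $m_1,\dots,m_k$ consists of a finite set $T$, a function $w:T\to\mathbb F$, and functions $u_i:T\to\mu_{m_i}$ such that
$$\sum_{t\in T}w(t)\prod_{i\in I}u_i(t)=\begin{cases}1&\text{if }I=\emptyset,\\0&\text{if }\emptyset\ne I\subseteq[k].\end{cases}\tag{1}$$

**Lemma 7** *There is an $S_m$-decoding polynomial over $\mathbb F$ with at most $s$ terms if and only if there is a decoding system over $\mathbb F$ with $|T|\le s$. Moreover, $\sigma(k)\le\sigma(k+1)\le2\sigma(k)$.*

The first step reduces the problem to a question about integers.

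**Definition 8 (Rich prime power)** *A prime power $q$ is $k$-rich if there are an integer $M\ge2$, divisors $e_1,\dots,e_k$ of $M$, and powers $m_1,\dots,m_k$ of distinct primes such that, for each $i$,*
$$q^{e_i}\equiv1\pmod{m_i}\qquad\text{and}\qquad m_i>(3kM)^{e_i}.$$

**Lemma 9** *If $q$ is $k$-rich, then $\sigma(k)\le q$.*

Here $m_i$ may be a very small power of $q^{e_i}$, in contrast with the hypothesis of [9]. The price is that we use $q$ terms, so we need $k$ to be much larger than $\log q$.

For the second step, fix integers $g,h\ge4$, and let $z$ be a large integer. Implied constants may depend on $g$ and $h$. By the prime number theorem we can choose disjoint sets $R_1,\dots,R_h$ of primes in $(z,2z]$, each of size $\nu=\lceil z/(\log z)^2\rceil$. Put
$$\mathcal N=\{r_1r_2\cdots r_h: r_i\in R_i\},\qquad X=2^{z^g},\qquad Y=2^{z^{g-1}}.$$
Then $|\mathcal N|=\nu^h$. Every $N\in\mathcal N$ is odd and satisfies $z^h\le\varphi(N)<N\le(2z)^h$.

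**Lemma 10** *For all sufficiently large $z$ there are a prime $p\in(X,2X]$, a set $\mathcal M$ of powers of distinct primes, and a map $n\mapsto N(n)$ from $\mathcal M$ to $\mathcal N$ with the following properties. Each $n\in\mathcal M$ satisfies $n>Y$ and $p^{N(n)}\equiv1\pmod n$. Furthermore,*
$$\sum_{n\in\mathcal M}\log n\ \ge\ \tfrac12\,\nu^hz^{h+g}.$$

Lemma 10 does not say whether $\mathcal M$ consists of a few huge numbers or of many moderate ones. In the first case we can take $q=p$. In the second case the members of $\mathcal M$ are too small compared with the exponents $N(n)$. We then write $N(n)=ea$ and take $q=p^a$, which lowers the exponent to $e$. This enlarges $q$, but there are now many more moduli to pay for it. The family $\mathcal N$ was chosen so that its members have divisors at every scale we might need. The outcome is the following dichotomy.

**Lemma 11** *Let $\alpha,\beta>0$ and $0<\eta<\beta$. For every sufficiently large $x$, at least one of the following holds:*
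$$\text{(A)}\quad\log\sigma(x^{\beta-\eta})\le x^{\alpha+\eta},\qquad\qquad\text{(B)}\quad\log\sigma(x^{\alpha+\beta-\eta})\le x^{\beta+\eta}.$$

Theorems 3, 4 and 5 correspond to three choices of $\alpha$ and $\beta$. The golden ratio appears when the two alternatives are made equally strong.

# 4 Representing decoding polynomials by low-degree functions

In this section we prove Lemmas 7 and 9.

**Proof of Lemma 7:** Let $s_i\in\mathbb Z_m$ be $1$ modulo $m_i$ and $0$ modulo the other $m_j$. Then $S_m$ consists of the sums $\sum_{i\in I}s_i$ over nonempty $I\subseteq[k]$. By the Chinese remainder theorem, the map $a\mapsto(\gamma^{s_1a},\dots,\gamma^{s_ka})$ is a bijection from $\mathbb Z_m$ to $\mu_{m_1}\times\dots\times\mu_{m_k}$. So choosing functions $u_i$ on $T$ is the same as choosing exponents $a_t\in\mathbb Z_m$ with $u_i(t)=\gamma^{s_ia_t}$. For $P(Z)=\sum_tw(t)Z^{a_t}$, the left side of (1) equals $P(\gamma^{\sum_{i\in I}s_i})$. This proves the equivalence.

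Discarding the last function of a system shows that $\sigma(k)\le\sigma(k+1)$.

For the other inequality, take a system with $k$ functions. Choose a prime $\ell$ that differs from the characteristic and does not divide $m$, and adjoin an element $\zeta$ of order $\ell$ to $\mathbb F$. On $T\times\{0,1\}$ put $u_i(t,b)=u_i(t)$ for $i\le k$ and $u_{k+1}(t,b)=\zeta^b$. Use the weights $w(t)v(b)$, where $v(0)=\zeta/(\zeta-1)$ and $v(1)=-1/(\zeta-1)$. Since $v(0)+v(1)=1$ and $v(0)+\zeta v(1)=0$, this is a system with $k+1$ functions. ∎

We next look for an exponent whose entire Frobenius orbit is small. This is Dirichlet's pigeonhole argument.

**Lemma 12** *Let $q^e\equiv1\pmod n$ and $n>R^e$, where $R\ge2$ is an integer. Then there is an integer $c$, not divisible by $n$, such that $\|cq^j/n\|<1/R$ for all $j\ge0$.*

**Proof:** Divide $[0,1)^e$ into $R^e$ half-open cubes of side $1/R$. Among the $n$ points $(cq^j/n\bmod1)_{0\le j<e}$ with $0\le c<n$, two lie in the same cube. The difference of the corresponding values of $c$ satisfies the required bound for $0\le j<e$. It then does so for all $j$, by periodicity. ∎

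A small orbit gives an exponent with small signed digits in base $q$. On a line over $\mathbb F_q$, such an exponent acts as a function of low degree. The line $\theta+\mathbb F_q$ that we use is the one from the Bose–Chowla construction [1].

**Lemma 13** *Let $q$ be a prime power, let $M\ge2$, and let $\theta$ satisfy $\mathbb F_q(\theta)=\mathbb F_{q^M}$. Suppose that $e\mid M$, that $q^e\equiv1\pmod n$, and that $n>R^e$ for an integer $R\ge2$. Then there are polynomials $A,B\in\mathbb F_{q^M}[Z]$ of degree at most $M(q+1)/R$ such that:*

1. *$A(-\theta)=0$ and $B(-\theta)\ne0$;*
2. *for every $t\in\mathbb F_q$, we have $B(t)\ne0$ and $A(t)/B(t)\in\mu_n$.*

**Proof:** Take $c$ from Lemma 12. For $j\in\mathbb Z$, let $x_j$ be the unique number in $(-1/R,1/R)$ that is congruent to $cq^{-j}/n$ modulo $1$. Here $q^{-1}$ is an inverse of $q$ modulo $n$. The $x_j$ are nonzero multiples of $1/n$, and $x_{j+M}=x_j$. Replacing $c$ by $\pm cq^i$ shifts the sequence and possibly negates it. We may therefore assume that $x_1=\max_j|x_j|$.

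Define
$$d_j=qx_{j+1}-x_j\qquad(0\le j<M).$$
These are integers, and $|d_j|\le(q+1)/R$. Also $d_0\ge(q-1)x_1>0$. The sum
$$D=\sum_{j=0}^{M-1}d_jq^j=q^Mx_M-x_0=(q^M-1)x_0$$
telescopes, and it follows that $nD$ is a multiple of $q^M-1$. Hence $y^D\in\mu_n$ for every nonzero $y\in\mathbb F_{q^M}$.

Now put
$$A(Z)=\prod_{j:\,d_j>0}\big(Z+\theta^{q^j}\big)^{d_j},\qquad B(Z)=\prod_{j:\,d_j<0}\big(Z+\theta^{q^j}\big)^{-d_j}.$$
Both degrees are at most $\sum_j|d_j|\le M(q+1)/R$. The $M$ conjugates $\theta^{q^j}$ are distinct and $d_0>0$, which gives the first property.

No conjugate of $\theta$ lies in $\mathbb F_q$, so $B$ has no root there. For $t\in\mathbb F_q$ we have $t+\theta^{q^j}=(t+\theta)^{q^j}$. Therefore $A(t)/B(t)=(t+\theta)^D\in\mu_n$. ∎

It remains to interpolate at the common zero. Gupte and Ragavan [9] use interpolation in this way for functions of degree one. Using small exponents to permit interpolation also goes back to the bounded matching vector families of [3].

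**Proof of Lemma 9:** Let $M$, $e_i$ and $m_i$ be as in Definition 8. Work in $\mathbb F=\mathbb F_{q^M}$. This field contains an element of order $m=m_1\cdots m_k$, because the $m_i$ are pairwise coprime divisors of $q^M-1$.

Fix $\theta$ with $\mathbb F_q(\theta)=\mathbb F$. Apply Lemma 13 to each $m_i$, with this same $\theta$ and with $R=3kM$. We obtain polynomials $A_i,B_i$ of degree at most $(q+1)/(3k)$. For $I\subseteq[k]$ put
$$G_I=\prod_{i\in I}A_i\prod_{i\notin I}B_i.$$
Then $\deg G_I\le(q+1)/3\le q-1$. Moreover $G_\emptyset(-\theta)\ne0$, while $G_I(-\theta)=0$ for $I\ne\emptyset$.

By Lagrange interpolation there are coefficients $\lambda_t\in\mathbb F$ such that $G(-\theta)=\sum_{t\in\mathbb F_q}\lambda_tG(t)$ for every polynomial $G$ of degree at most $q-1$. Take $T=\mathbb F_q$, and set
$$u_i(t)=\frac{A_i(t)}{B_i(t)}\in\mu_{m_i},\qquad w(t)=\lambda_t\,\frac{G_\emptyset(t)}{G_\emptyset(-\theta)}.$$
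For every $I\subseteq[k]$,
$$\sum_{t\in T}w(t)\prod_{i\in I}u_i(t)=\frac1{G_\emptyset(-\theta)}\sum_{t\in T}\lambda_tG_I(t)=\frac{G_I(-\theta)}{G_\emptyset(-\theta)}.$$
This is (1), so Lemma 7 gives $\sigma(k)\le q$. ∎

# 5 Finding rich prime powers by counting

In this section we prove Lemmas 10 and 11. We use the prime number theorem, Mertens' estimate $\sum_{\ell\le Y}(\log\ell)/\ell=O(\log Y)$ (summed over primes), and the following form of the Brun–Titchmarsh inequality.

**Theorem 14 ([12])** *Let $x>0$, $y>d$ and $\gcd(a,d)=1$. The interval $(x,x+y]$ contains at most $2y/(\varphi(d)\ln(y/d))$ primes congruent to $a$ modulo $d$.*

The next proof adapts Chebyshev's classical method for finding large prime factors of polynomial values (see [14]).

**Proof of Lemma 10:** Choose $p$ uniformly among the primes in $(X,2X]$. For large $z$ there are at least $X/(2\ln X)$ of them. For $N\in\mathcal N$, let
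$$W_N(p)=\sum_{\ell\le Y}v_\ell(p^N-1)\log\ell,$$
where $\ell$ runs over primes. We first bound the expectation of $W_N(p)$.

The congruence $y^N\equiv1\pmod{\ell^j}$ has at most $N$ solutions. For odd $\ell$ this holds because the unit group is cyclic. For $\ell=2$ it holds because $N$ is odd. If $\ell^j\le\sqrt X$, then Theorem 14 gives
$$\Pr[\ell^j\mid p^N-1]\le N\cdot\frac{4X}{\varphi(\ell^j)\ln X}\cdot\frac{2\ln X}X\le\frac{16N}{\ell^j}.$$

Call $p$ *exceptional* if some prime $\ell\le Y$ has a power exceeding $\sqrt X$ that divides $p^N-1$. For a given $\ell$, let $d$ be its least power exceeding $\sqrt X$. At most $N(X/d+1)\le2N\sqrt X$ integers $y\in(X,2X]$ satisfy $y^N\equiv1\pmod d$. So $p$ is exceptional with probability at most $4NY(\ln X)/\sqrt X$.

We always have $W_N(p)\le N\log(2X)$. If $p$ is not exceptional, then $W_N(p)$ is the sum of $\log\ell$ over the prime powers $\ell^j\le\sqrt X$ with $\ell\le Y$ that divide $p^N-1$. Hence
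$$\mathbb E\,W_N(p)\le16N\sum_{\ell\le Y}\sum_{j\ge1}\frac{\log\ell}{\ell^j}+\frac{4N^2Y\ln X\,\log(2X)}{\sqrt X}.$$
The first term is $O(N\log Y)=O(z^{h+g-1})$. The second tends to zero, since $Y=X^{1/z}$ while $N$ and $\log X$ are polynomial in $z$. We can therefore fix a prime $p\in(X,2X]$ with
$$\sum_{N\in\mathcal N}W_N(p)=O(\nu^hz^{h+g-1}).\tag{2}$$

For each $N\in\mathcal N$ and each prime $\ell>Y$ dividing $\Phi_N(p)$, put the number $n=\ell^{v_\ell(\Phi_N(p))}$ into $\mathcal M$, and set $N(n)=N$. Then $n>Y$ and $n\mid p^N-1$.

Since $\ell>Y>2z$, the prime $\ell$ does not divide $N$. Thus $Z^N-1$ has no repeated root modulo $\ell$, and $p$ has order exactly $N$ modulo $\ell$. In particular $\ell$ determines $N$, so the members of $\mathcal M$ are powers of distinct primes.

Finally, every root of $\Phi_N$ lies on the unit circle, so $\Phi_N(p)\ge(p-1)^{\varphi(N)}\ge X^{z^h}$. The primes up to $Y$ contribute at most $W_N(p)$ to $\log\Phi_N(p)$. By (2),
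$$\sum_{n\in\mathcal M}\log n\ge\sum_{N\in\mathcal N}\big(z^{h+g}-W_N(p)\big)\ge\tfrac12\nu^hz^{h+g}$$
for large $z$. ∎

We prove the dichotomy first with integer exponents.

**Lemma 15** *Fix integers $g,h\ge4$. For every sufficiently large integer $z$,*
$$\log\sigma(z^{h-2})\le z^{g+1}\qquad\text{or}\qquad\log\sigma(z^{h+g-4})\le z^{h+4}.$$

**Proof:** Take $p$ and $\mathcal M$ from Lemma 10. Let $M$ be the product of all the primes in $R_1\cup\dots\cup R_h$. For large $z$,
$$\log M\le h\nu\log(2z)\le z.$$

We begin by choosing a size for the moduli. Every $n\in\mathcal M$ satisfies
$$z^{g-1}<\log n\le(2z)^h(z^g+1)<z^{h+g+1}.$$
Split $\mathcal M$ into the $h+2$ classes
$$\mathcal M_b=\{n\in\mathcal M:z^b\le\log n<z^{b+1}\},\qquad g-1\le b\le h+g.$$
One class carries at least a $1/(h+2)$ fraction of $\sum_n\log n$. For this $b$,
$$|\mathcal M_b|\ge\frac{\nu^hz^{h+g-b-1}}{2h+4}.$$

Next we choose the field. Put $j=\min(h,b-2)$, and note that $j\ge1$. For $n\in\mathcal M_b$, write $N(n)=r_1\cdots r_h$ with $r_i\in R_i$, and set
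$$e(n)=r_1\cdots r_j,\qquad a(n)=r_{j+1}\cdots r_h.$$
The number $a(n)$ takes at most $\nu^{h-j}$ values. So some value $a$ is taken at least
$$\frac{\nu^jz^{h+g-b-1}}{2h+4}\ \ge\ k:=z^{j+h+g-b-2}$$
times, where we used $\nu\ge z/(\log z)^2$ and took $z$ large. The exponent of $z$ in $k$ is at least $h-2$ and at most $h+g-4$. Choose $k$ members $m_1,\dots,m_k$ of $\mathcal M_b$ with $a(m_i)=a$. Put $e_i=e(m_i)$ and $q=p^a$.

We claim that $q$ is $k$-rich. Each $e_i$ divides $M$, and $q^{e_i}=p^{N(m_i)}\equiv1\pmod{m_i}$. For large $z$ we have $\log(3kM)\le2z$. Since $j\le b-2$, it follows that
$$e_i\log(3kM)\le(2z)^j\cdot2z\le2^{h+1}z^{b-1}<z^b\le\log m_i.$$
This proves the claim. By Lemma 9,
$$\log\sigma(k)\le\log q\le(2z)^{h-j}(z^g+1)\le z^{h-j+g+1}.$$

If $j=h$, then $k\ge z^{h-2}$ and $\log\sigma(k)\le z^{g+1}$. Since $\sigma$ is nondecreasing, the first alternative holds.

Otherwise $j=b-2\ge g-3$. Then $k=z^{h+g-4}$ and $\log\sigma(k)\le z^{h+4}$, which is the second alternative. ∎

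**Proof of Lemma 11:** Fix an integer $u>5/\eta$ large enough that $g=\lceil\alpha u\rceil$ and $h=\lceil\beta u\rceil$ are both at least $4$. Apply Lemma 15 with $z=\lceil x^{1/u}\rceil$. As $x\to\infty$,
$$z^{h-2}\ge x^{\beta-2/u},\qquad z^{g+1}=O(x^{\alpha+2/u}),$$
$$z^{h+g-4}\ge x^{\alpha+\beta-4/u},\qquad z^{h+4}=O(x^{\beta+5/u}).$$
Since $\sigma$ is nondecreasing, the two alternatives of Lemma 15 imply (A) and (B) respectively. ∎

# 6 Proofs of main theorems

## 6.1 Analysis of the finite field case

**Proof of Theorem 3:** Apply Lemma 11 with $\alpha=1$, $\beta=\tau$ and $x=K^{2/3}$, taking $\eta\le1/10$ small in terms of $\epsilon$. Recall that $1+\tau=\tau^2$.

In case (A), take $k=\lfloor x^{\tau-\eta}\rfloor$, so that $\log\sigma(k)\le x^{1+\eta}$. In case (B), take $k=\lfloor x^{\tau^2-\eta}\rfloor$, so that $\log\sigma(k)\le x^{\tau+\eta}$.

Both $(1+\eta)/(\tau-\eta)$ and $(\tau+\eta)/(\tau^2-\eta)$ tend to $1/\tau$ as $\eta\to0$. So in either case $\log\sigma(k)\le k^{1/\tau+\epsilon}$ for large $K$. Finally $\frac23(\tau-\eta)>1$ and $\frac23\tau^2<2$, so $K\le k\le K^2$. ∎

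**Proof of Theorem 4:** Let $k\in E_\delta$ be large. Apply Lemma 11 with $x=k$, $\alpha=1-2\delta$, $\beta=1+\delta$ and $\eta=\delta$. Alternative (A) says that $\log\sigma(k)\le k^{1-\delta}$, which is false. So (B) holds:
$$\log\sigma(k^{2-2\delta})\le k^{1+2\delta}.$$
Now let $k^{1+4\delta}\le k'\le k^{3/2}$. Since $3/2\le2-2\delta$ and $(1+4\delta)(1-\delta)\ge1+2\delta$, we get
$$\log\sigma(k')\le k^{1+2\delta}\le(k')^{1-\delta}.$$
Thus $k'\notin E_\delta$.

Consider an interval $[K,K^{3/2}]$ with $K$ large. If it meets $E_\delta$, let $k$ be the least element of the intersection. By the above, the whole intersection lies in $[k,k^{1+4\delta}]$. Under the weights $1/(k'\ln k')$, the intersection therefore has total weight at most $4\delta+o(1)$. The full interval has weight $\ln(3/2)+o(1)$.

Cover the large integers by consecutive intervals of this form. The upper density of $E_\delta$ is then at most $4\delta/\ln(3/2)<10\delta$.

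For the last assertion, the set of $k$ with $\sigma(k)\ge2^{ck}$ is contained in every $E_\delta$, apart from finitely many elements. ∎

**Proof of Theorem 5:** We may assume that $\epsilon\le2/5$. Apply Lemma 11 with $x=k$, $\eta=\epsilon/4$, $\alpha=4\eta$ and $\beta=1-2\eta$.

In case (B),
$$\log\sigma(k)\le\log\sigma(k^{1+\eta})\le k^{1-\eta}\le k-k^{1-\epsilon}$$
for large $k$.

In case (A), put $k_0=\lfloor k^{1-3\eta}\rfloor$, so that $\log\sigma(k_0)\le k^{5\eta}$. Repeated use of Lemma 7 gives
$$\log\sigma(k)\le k-k_0+k^{5\eta}.$$
Since $\eta\le1/10$, we have $5\eta<1-3\eta$. So the right side is at most $k-k^{1-4\eta}=k-k^{1-\epsilon}$ for large $k$. ∎

## 6.2 Analysis of the characteristic zero case

**Proof of Theorem 6:** By Lemma 7 it suffices to show that every decoding system has $|T|\ge2^k$. Let $\mathbb K=\mathbb Q(\gamma)\subseteq\mathbb F$. For $I\subseteq[k]$, regard the pointwise product $u_I=\prod_{i\in I}u_i$ as a vector in $\mathbb K^T$.

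Suppose that $|T|<2^k$. Then there is a relation $\sum_I\lambda_Iu_I=0$ with coefficients in $\mathbb K$ and with $\lambda_J\ne0$ for some $J$.

The Galois group of $\mathbb K/\mathbb Q$ is $(\mathbb Z/m)^*$. By the Chinese remainder theorem it contains an automorphism $\rho$ that inverts the elements of $\mu_{m_i}$ for $i\in J$ and fixes them for $i\notin J$. For this $\rho$ we have $u_J\cdot\rho(u_I)=u_{I\triangle J}$, where $\triangle$ denotes symmetric difference.

Apply $\rho$ to the relation and multiply pointwise by $u_J$. This gives
$$\sum_I\rho(\lambda_I)\,u_{I\triangle J}=0.$$
Take the inner product with $w$. By (1), only the term $I=J$ survives. Hence $\rho(\lambda_J)=0$, a contradiction. ∎

# A On squarefree moduli and the limits of the method

Prime powers enter only in Lemma 10, where we cannot exclude that a large prime divides $\Phi_N(p)$ to a high power. The $abc$ conjecture does exclude this. Let $\operatorname{rad}(n)$ be the product of the distinct primes dividing $n$. Applied to $1+(p^N-1)=p^N$, the conjecture gives, for any fixed $\eta>0$,
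$$\frac{\Phi_N(p)}{\operatorname{rad}(\Phi_N(p))}\le\frac{p^N-1}{\operatorname{rad}(p^N-1)}=O_\eta(p^{\eta N+1}).$$
With $\eta=2^{-h-3}$, the logarithm of the right side is at most $z^{h+g}/4$ for large $z$. We may then replace each member of $\mathcal M$ by its underlying prime, and the lower bound in Lemma 10 still holds. So under the $abc$ conjecture, Theorems 3, 4 and 5 hold with squarefree moduli.

A much better bound from Lemma 9 would require much larger prime-power factors than our averaging guarantees. Suppose that $q$ is $k$-rich, with all $m_i\le2^\lambda$. Then every $e_i$ is less than $\lambda$. For a fixed $e$, the $m_i$ with $e_i=e$ are pairwise coprime divisors of $q^e-1$, each exceeding $2^e$, so there are fewer than $\log q$ of them. Hence $k<\lambda\log q$. To reach $k\ge(\log q)^{2+c}$ for some $c>0$, one would need prime-power factors larger than $q^{(\log q)^c}$. We do not know how to produce these unconditionally.

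# References

[1] R. C. Bose and S. Chowla. Theorems in the additive theory of numbers. *Comment. Math. Helv.* 37, 1962/63.

[2] Y. M. Chee, T. Feng, S. Ling, H. Wang and L. F. Zhang. Query-efficient locally decodable codes of subexponential length. *Computational Complexity* 22, 2013. arXiv:1008.1617.

[3] Z. Dvir, P. Gopalan and S. Yekhanin. Matching vector codes. *SIAM J. Comput.* 40, 2011.

[4] K. Efremenko. 3-query locally decodable codes of subexponential length. *SIAM J. Comput.* 41, 2012.

[5] F. Ghasemi and S. Kopparty. Fourier sparsity of delta functions and matching vector PIRs. ITCS 2026. arXiv:2512.09941.

[6] F. Ghasemi, S. Kopparty and M. Sudan. Improved PIR schemes using matching vectors and derivatives. STOC 2025.

[7] E. Grigorescu, T. Kaufman and M. Sudan. Succinct representation of codes with applications to testing. arXiv preprint, May 2009.

[8] V. Grolmusz. Superpolynomial size set-systems with restricted intersections mod 6 and explicit Ramsey graphs. *Combinatorica* 20, 2000.

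[9] A. Gupte and S. Ragavan. Exponentially fewer-server PIR from sparser $S$-decoding polynomials. arXiv:2607.22033, 2026.

[10] T. Itoh and Y. Suzuki. New constructions for query-efficient locally decodable codes of subexponential length. arXiv:0810.4576, 2008.

[11] K. S. Kedlaya and S. Yekhanin. Locally decodable codes from nice subsets of finite fields and prime factors of Mersenne numbers. *SIAM J. Comput.* 38, 2009. arXiv:0704.1694.

[12] H. L. Montgomery and R. C. Vaughan. The large sieve. *Mathematika* 20, 1973.

[13] Quasipolynomial-size private simultaneous messages, improved PIR and LDC. arXiv:2612.15483, 2026.

[14] C. Hooley. *Applications of Sieve Methods to the Theory of Numbers.* Cambridge University Press, 1976.

[15] S. Yekhanin. Towards 3-query locally decodable codes of subexponential length. *J. ACM* 55, 2008.
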